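\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\bx}{\bm x}
\newcommand{\bz}{\bm z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
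\DeclareMathOperator{\EDC}{EDC}
\DeclareMathOperator{\ST}{S}
\DeclareMathOperator{\MG}{MG}

\title{A short proof of the cumulant bound for stabilizing functionals\\
of point processes having fast decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fenzl's bound on the cumulants of stabilizing
functionals of point processes with exponentially fast decay of correlations.
The resulting Berry--Esseen bound, concentration inequality, moderate deviation
principle and strong law follow. We add up the scores over unit cubes and
compare distant groups of cubes, in total variation, with independent ones. The
argument needs no power growth condition on the score, and its exponent is never
larger than the original one.
\end{abstract}

\section{Introduction and main results}

\subsection{General introduction}

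Let $\cP$ be a simple stationary point process on $\R^d$, let
$W_n=[-\frac12n^{1/d},\frac12n^{1/d}]^d$, and put $\cP_n=\cP\cap W_n$. Edge
counts of random graphs, covered volumes in germ-grain models and many other
geometric statistics have the form
\[
  \mu_n^\xi(f)=\sum_{x\in\cP_n}\xi(x,\cP_n)\,f\bigl(xn^{-1/d}\bigr).
\]
Here $f\colon\R^d\to\R$ is bounded and measurable, and the score $\xi(x,\cP_n)$
is determined by the points within a random, typically small, distance of $x$.

For Poisson input, central limit theorems for such sums go back to
\cite{PY01,BY05}, and explicit bounds on all cumulants were obtained in
\cite{ERS15}. B{\l}aszczyszyn, Yogeshwaran and Yukich \cite{BYY19} treated
processes whose correlation functions nearly factorize over distant groups of
points, by showing that each cumulant is $O(n)$. Fenzl \cite{F19} made the
dependence on the order of the cumulant explicit. He proved that
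\[
  \bigl|\kappa^{(k)}\bigl(\mu_n^\xi(f)\bigr)\bigr|
  \le n\|f\|_\infty^kC^kk!^{1+\gamma}
\]
for an explicit $\gamma$, and deduced quantitative limit theorems by the methods
of \cite{SS91}. His proof works with the correlation functions of the
$\xi$-weighted measure. Their decay is derived from a factorial moment expansion
under Palm measures, which requires a power growth condition on $\xi$, estimates
for Touchard polynomials and a cut-off optimized in two regimes. The decay is
then passed to cumulant densities by a clustering identity and integrated with
the coarea formula.

In this article we prove the bound without any of these steps. We use the decay
of correlations to estimate a total variation distance for the point process
itself. The score plays no part in that estimate, so no power growth condition
arises.

The tools have precedents. The total variation estimate, Lemma~\ref{lem:tv}, is
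a form of an inequality of Poinas \cite{P19}; we include its short proof.
Heinrich and Pawlas \cite{HP13} passed from such estimates to the summability of
cumulants of a fixed order. Cong and Xia \cite{CX23} and Cong, Xia and Yukich
\cite{CXY26} combined total variation decoupling with stabilization in Stein's
method, and obtained Wasserstein rates under a mixing assumption of their own.
For the qualitative central limit theorem and the variance asymptotics, the
power growth condition was removed in \cite{BYY26}. Our contribution is to show
that decoupling yields the full dependence on $k$, by a short argument.

Section~\ref{sec:assumptions} fixes the assumptions, Section~\ref{sec:results}
states the results and Section~\ref{sec:marks} treats marks. Some examples are
given in Section~\ref{sec:examples}, and the proofs in Section~\ref{sec:proofs}.

\subsection{Main notions and assumptions}\label{sec:assumptions}

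We write $[k]=\{1,\dots,k\}$ and $\bx_I=(x_i)_{i\in I}$. The Euclidean distance
between sets is $\dist$, and $B_r(x)$ is the closed ball. For random elements,
$\dtv(X,X')=\sup_E|\Prob(X\in E)-\Prob(X'\in E)|$. The constants $C\ge1$ and
$c>0$ may change from line to line.

The process $\cP$ has finite intensity $\rho$, correlation functions
$\rho^{(p)}$ and Palm expectations $\E_{\bx}$. They are related by the
Campbell--Mecke formula
\begin{equation}\label{eq:campbell}
  \E\sum_{\substack{\bx\in\cP^p\\ \text{distinct}}}F(\bx,\cP)
  =\int_{(\R^d)^p}\E_{\bx}\bigl[F(\bx,\cP)\bigr]\,\rho^{(p)}(\bx)\dd\bx .
\end{equation}
A score is a measurable, translation invariant real function $\xi(x,\cX)$ of a
locally finite set $\cX$ and a point $x\in\cX$. We set $W_\infty=\R^d$. The
following three conditions are those of \cite{F19}.

\subsubsection*{Exponentially fast decay of correlations}

\begin{definition}
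Let $a\in[0,1)$ and $\hat a>0$. The process satisfies $\EDC(a,\hat a)$ if there
are $C,c$ such that, for all $p\ge2$, $\bx\in(\R^d)^p$ and
$\emptyset\ne I\subsetneq[p]$,
\begin{equation}\label{eq:edc}
  \bigl|\rho^{(p)}(\bx)-\rho^{(|I|)}(\bx_I)\rho^{(|I^c|)}(\bx_{I^c})\bigr|
  \le C^pp!^a\exp\bigl(-c\dist(\bx_I,\bx_{I^c})^{\hat a}\bigr).
\end{equation}
\end{definition}

Taking $I=\{1\}$ gives
$\|\rho^{(p)}\|_\infty\le\rho\|\rho^{(p-1)}\|_\infty+C^pp!^a$. By induction,
\begin{equation}\label{eq:bc}
  \|\rho^{(p)}\|_\infty\le(\rho+C)^pp!^a .
\end{equation}

\subsubsection*{Stabilization and moment growth}

The radius of stabilization $R(x,\cX)$ is the infimum of all $r\ge0$ such that
$\xi(x,\cX')=\xi(x,\cX)$ whenever $\cX'$ agrees with $\cX$ on $B_r(x)$. In
particular, $R(x,\cX)<t$ implies $\xi(x,\cX)=\xi(x,\cX\cap B_t(x))$.

\begin{definition}
Let $b,\beta\ge0$. The score satisfies $\ST(b)$, respectively $\MG(\beta)$, if
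there is a $C$ such that
\[
  \E_{\bx}\bigl[R(x_1,\cP_n)^p\bigr]\le C^pp!^b,
  \qquad\text{respectively}\qquad
  \E_{\bx}\bigl[|\xi(x_1,\cP_n)|^p\bigr]\le C^pp!^\beta,
\]
for all $1\le n\le\infty$, all integers $1\le q\le p$ and all $\bx\in W_n^q$.
\end{definition}

\subsection{Main results}\label{sec:results}

From now on we assume $\EDC(a,\hat a)$, $\ST(b)$ and $\MG(\beta)$. Put
\begin{equation}\label{eq:gamma}
  \theta=\frac{d}{(1-a)\hat a},\qquad
  \lambda=\max\{bd,\ \theta(1+bd)\},\qquad
  \eta=\max\{1,\ a+\beta\},\qquad
  \gamma=\eta+\lambda .
\end{equation}

\begin{theorem}[Bound on cumulants]\label{thm:main}
There is a constant $C$ such that, for all $k,n\in\N$ and all bounded measurable
$f$,
\[
  \bigl|\kappa^{(k)}\bigl(\mu_n^\xi(f)\bigr)\bigr|
  \le n\|f\|_\infty^kC^kk!^{1+\gamma}.
\]
\end{theorem}

\begin{remark}\label{rem:compare}
The theorem in \cite[Section 3.2]{F19} also assumes the power growth condition
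$|\xi(x,\cX\cap B_r(x))|\le C\max\{1,r\}^{\gamma_1}|\cX\cap B_r(x)|^{\gamma_2}$.
In place of $\gamma$ it has
\[
  \gamma_{\mathrm F}=1+\max\{\gamma_2,\beta\}+
  \begin{cases}
    \theta(1+bd)&\text{if }\theta\ge1,\\
    d/\hat a+a+bd&\text{if }\theta\le1.
  \end{cases}
\]
We have $\eta\le1+\beta$. If $\theta\ge1$, then $\lambda=\theta(1+bd)$. If
$\theta\le1$, then
$\lambda\le\theta+bd=d/\hat a+a\theta+bd\le d/\hat a+a+bd$. So
$\gamma\le\gamma_{\mathrm F}$ in all cases. A remark following that theorem
lowers $1+\max\{\gamma_2,\beta\}$ to $\max\{1,a+\gamma_2,a+\beta\}$. This is
still at least $\eta$, so Theorem~\ref{thm:main} contains that refinement too.
\end{remark}

The limit theorems need a non-degenerate variance. Let $Q_z=z+[0,1)^d$ for
$z\in\Z^d$, and define
\[
  H_z=\sum_{x\in\cP\cap Q_z}\xi(x,\cP),\qquad
  \sigma^2(\xi)=\sum_{z\in\Z^d}\Cov(H_0,H_z),\qquad
  \sigma_n^2=\Var\mu_n^\xi(f).
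\]
The next statement is known from \cite[Theorem 1.12]{BYY19} under a power growth
condition (see also \cite{BYY26}), and \cite{F19} quotes it. It is not used for
Theorem~\ref{thm:main}. We prove it so that the consequences below depend only
on our assumptions.

\begin{proposition}[Variance asymptotics]\label{prop:var}
The series $\sigma^2(\xi)$ converges absolutely, and
$\sigma_n^2/n\to\sigma^2(\xi)\int_{W_1}f(x)^2\dd x$.
\end{proposition}

Applying \eqref{eq:campbell} to each term of the series gives
\[
  \sigma^2(\xi)=\rho\,\E_0\bigl[\xi(0,\cP)^2\bigr]
  +\int_{\R^d}\Bigl(\E_{(0,x)}\bigl[\xi(0,\cP)\xi(x,\cP)\bigr]\rho^{(2)}(0,x)
  -\rho^2\,\E_0[\xi(0,\cP)]^2\Bigr)\dd x
\]
whenever the integral exists. Thus $\sigma^2(\xi)$ is the limiting variance of
\cite{BYY19,F19}.

\begin{theorem}[Deviation results]\label{thm:dev}
Suppose that $\sigma^2(\xi)\int_{W_1}f(x)^2\dd x>0$. Write
$S_n=\mu_n^\xi(f)-\E\mu_n^\xi(f)$ and let $N$ be standard Gaussian. There are
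constants $C,c>0$ for which the following hold.
\begin{enumerate}
\item[(i)] \emph{Berry--Esseen bound.} For all $n$,
\[
  \sup_{s\in\R}\bigl|\Prob(S_n\le s\sigma_n)-\Prob(N\le s)\bigr|
  \le Cn^{-1/(2+4\gamma)}.
\]
\item[(ii)] \emph{Concentration.} For all $s\ge0$ and all $n$ with $\sigma_n>0$,
\[
  \Prob(|S_n|\ge s\sigma_n)\le
  2\exp\Bigl(-\frac14\min\Bigl\{\frac{s^2}{2^{1+\gamma}},\
  c\,(ns^2)^{1/(2+2\gamma)}\Bigr\}\Bigr).
\]
\item[(iii)] \emph{Moderate deviations.} If $a_n\to\infty$ and
$a_nn^{-1/(2+4\gamma)}\to0$, then $S_n/(a_n\sigma_n)$ satisfies the large
deviation principle with speed $a_n^2$ and rate function $s^2/2$.
\item[(iv)] \emph{Marcinkiewicz--Zygmund-type strong law.} For each
$\varepsilon>0$, $S_n/n^{(1+\varepsilon)/2}\to0$ almost surely. This part does
not need the assumption on the variance.
\end{enumerate}
\end{theorem}

Since $\gamma\le\gamma_{\mathrm F}$, these statements imply the four limit
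theorems of \cite[Section 1.3]{F19}. The concentration inequality there has the
exponent $1/(2+4\gamma_{\mathrm F})$; it follows from (ii) for $s\ge1$ and is
trivial for $s<1$. The restriction $\sigma_n>0$ is necessary and excludes only
finitely many $n$.

Here is the plan of the proof. We write $\mu_n^\xi(f)$ as a sum over unit cubes,
so that its $k$-th cumulant is a sum of joint cumulants of $k$ cube variables.
If the cubes fall into two groups at distance of order $m^{\lambda/d}$, where
$m\ge k$, then the groups are independent up to an error $O(ke^{-m})$ in total
variation. The joint cumulant of independent groups is zero, so the actual one
is exponentially small in $m$. It remains to count the tuples of cubes with a
given largest gap. As in \cite{F19}, we do this with spanning trees; splitting
at the largest gap is also the approach of \cite{BY05,ERS15}.

\subsection{Extension to marked point processes}\label{sec:marks}

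Suppose that the points carry independent, identically distributed marks, that
the underlying process satisfies $\EDC(a,\hat a)$, and that $\ST(b)$ and
$\MG(\beta)$ hold for the marked score, as in \cite[Section 1.4]{F19}. All the
results above remain true. Marking the two processes in Lemma~\ref{lem:tv}
applies the same Markov kernel to both laws, which cannot increase their total
variation distance. The other proofs are unchanged once the Palm expectations
include the average over the marks.

\section{Examples and applications}\label{sec:examples}

Our assumptions are a subset of those in \cite{F19}, so every application given
there is covered. We record the exponent in two cases.

\subsubsection*{Determinantal input}

A stationary determinantal process with a Hermitian kernel bounded in modulus by
$Ce^{-c\|x-y\|^{\hat a}}$ satisfies $\EDC(0,\hat a)$, see
\cite[Section 2.1]{F19}. Consider a bounded score with bounded radius of
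stabilization, for instance the score for the covered volume in a germ-grain
model with balls of fixed radius. Then $b=\beta=0$ and $\gamma=1+d/\hat a$. For
the Ginibre process this gives $\gamma=2$.

\subsubsection*{Poisson input}

A stationary Poisson process satisfies $\EDC(0,\hat a)$ for every $\hat a$. If
$b>0$, a large $\hat a$ gives $\gamma=\max\{1,\beta\}+bd$. The same exponent
holds for $b=0$. In that case the radius of stabilization is bounded, so a joint
cumulant of cube variables vanishes unless the cubes are $s$-connected for a
fixed $s$. Lemmas~\ref{lem:cum} and~\ref{lem:count} then give the bound
$n\|f\|_\infty^kC^kk!^{1+\eta}$.

\section{Proofs}\label{sec:proofs}

Fix $n\in\N\cup\{\infty\}$ and a measurable function $h\colon\R^d\to[-1,1]$. The
cube variables are
\[
  Y_z=\sum_{x\in\cP_n\cap Q_z}\xi(x,\cP_n)h(x),\qquad z\in\Z^d.
\]
In Sections~\ref{sec:decouple} and~\ref{sec:cumulants}, constants depend only on
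$d$, $\rho$ and the parameters and constants in the three assumptions.

For $\bz\in(\Z^d)^k$, let $\bz!$ be the product of the factorials of the
multiplicities of the entries of $\bz$. Equivalently, $\bz!$ is the number of
permutations of the coordinates that fix $\bz$. For every set partition $\Pi$ of
$[k]$ we have $\prod_{\pi\in\Pi}\bz_\pi!\le\bz!$ and
$\prod_{\pi\in\Pi}|\pi|!\le k!$.

Let $\cP'$ be an independent copy of $\cP$, with cube variables $Y_z'$. Given
$\bz$ and $\emptyset\ne I\subsetneq[k]$, define two random vectors in $\R^k$ by
\[
  X=(Y_{z_1},\dots,Y_{z_k}),\qquad
  X'_i=\begin{cases}Y_{z_i}&\text{if }i\in I,\\ Y'_{z_i}&\text{if }i\notin I.\end{cases}
\]

\subsection{Proof of the moment and decoupling estimates}\label{sec:decouple}

\begin{lemma}\label{lem:mom}
For all $p\ge1$ and $\bz\in(\Z^d)^p$ we have
$\|Y_{z_1}\cdots Y_{z_p}\|_2\le C^pp!^{a+\beta}\,\bz!$.
\end{lemma}

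\begin{proof}
The product $|Y_{z_1}\cdots Y_{z_p}|$ is at most the sum of
$\prod_i|\xi(x_i,\cP_n)|$ over all $x_i\in\cP_n\cap Q_{z_i}$. Sort these tuples
by the partition of $[p]$ that records which $x_i$ coincide. As $\bz$ is
constant on its blocks, such a partition is the cycle partition of a permutation
fixing $\bz$. Hence at most $\bz!$ partitions occur.

By \eqref{eq:campbell}, a partition with blocks $\pi_1,\dots,\pi_q$ contributes
to the expectation the integral of
\[
  \E_{\bx}\Bigl[\prod_{j=1}^q|\xi(x_j,\cP_n)|^{|\pi_j|}\Bigr]\rho^{(q)}(\bx)
\]
over a subset of $W_n^q$ of volume at most $1$. The first factor is at most
$C^pp!^\beta$, by H\"older's inequality, $\MG(\beta)$ and the symmetry of
$\E_{\bx}$ in $x_1,\dots,x_q$. The second is at most $C^pp!^a$ by
\eqref{eq:bc}. Thus $\E|Y_{z_1}\cdots Y_{z_p}|\le C^pp!^{a+\beta}\bz!$. Apply
this to the doubled tuple $(\bz,\bz)$ and use $(2j)!\le4^jj!^2$.
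\end{proof}

The next lemma is in essence due to Poinas \cite{P19}. The expansion in its
proof is the finite case of the factorial moment expansion of \cite{B95}, where
it is just inclusion--exclusion.

\begin{lemma}\label{lem:tv}
Let $A,B\subset\R^d$ be bounded Borel sets with $s=\dist(A,B)>0$, and let
$V=\Vol(A\cup B)$. Then
\[
  \dtv\bigl(\cP\cap(A\cup B),\ (\cP\cap A)\cup(\cP'\cap B)\bigr)
  \le\exp\bigl(CV^{1/(1-a)}-cs^{\hat a}\bigr).
\]
\end{lemma}

\begin{proof}
Let $F$ be the indicator of a measurable set of finite configurations. By
inclusion--exclusion,
\[
  F(\cX)=\sum_{U\subseteq\cX}\hat F(U),\qquad\text{where}\quad
  \hat F(U)=\sum_{T\subseteq U}(-1)^{|U\setminus T|}F(T),\quad
  |\hat F(U)|\le2^{|U|}.
\]
Therefore
\[
  \E F\bigl(\cP\cap(A\cup B)\bigr)=F(\emptyset)+\sum_{p\ge1}\frac1{p!}
  \int_{(A\cup B)^p}\hat F(\{x_1,\dots,x_p\})\,\rho^{(p)}(\bx)\dd\bx .
\]
The same formula holds for $(\cP\cap A)\cup(\cP'\cap B)$, with $\rho^{(p)}(\bx)$
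replaced by $\rho^{(|J|)}(\bx_J)\rho^{(|J^c|)}(\bx_{J^c})$, where
$J=\{i:x_i\in A\}$ and $\rho^{(0)}=1$. Both series converge absolutely, by
\eqref{eq:bc} and $a<1$. Put $v=(4CV)^{1/(1-a)}$, with $C$ from \eqref{eq:edc}.
By \eqref{eq:edc}, the two expectations differ by at most
\[
  e^{-cs^{\hat a}}\sum_{p\ge1}\frac{(2CV)^p}{p!^{1-a}}
  =e^{-cs^{\hat a}}\sum_{p\ge1}2^{-p}\Bigl(\frac{v^p}{p!}\Bigr)^{1-a}
  \le e^{v-cs^{\hat a}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dec}
There is a constant $K\ge1$ with the following property, where
$s_m=Km^{\lambda/d}$. If $m\ge k$ is an integer and $\|z_i-z_j\|_\infty>s_m$ for
all $i\in I$ and $j\notin I$, then $\dtv(X,X')\le Cke^{-m}$.
\end{lemma}

\begin{proof}
Let $t=eC_0m^b$, where $C_0\ge1$ is the constant in $\ST(b)$. Markov's
inequality gives, for $x\in W_n$,
\[
  \Prob_x\bigl(R(x,\cP_n)\ge t\bigr)\le C_0^mm!^b\,t^{-m}\le e^{-m}.
\]
Define $\tilde Y_z$ like $Y_z$, with $\xi(x,\cP_n\cap B_t(x))$ in place of
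$\xi(x,\cP_n)$, and define $\tilde X$ and $\tilde X'$ accordingly. By
\eqref{eq:campbell}, $\Prob(\tilde Y_z\ne Y_z)\le\rho e^{-m}$. Hence
\[
  \dtv(X,X')\le2k\rho e^{-m}+\dtv(\tilde X,\tilde X').
\]
The variable $\tilde Y_z$ depends only on the points in $z+[-2t,2t]^d$. Let $A$
and $B$ be the unions of the cubes $z_i+[-2t,2t]^d$ over $i\in I$ and over
$i\notin I$, respectively. Since $k\le m$ and $\lambda/d\ge b$, for $K\ge8eC_0$
we have
\[
  \Vol(A\cup B)\le k(4t)^d\le Cm^{1+bd},\qquad
  \dist(A,B)\ge s_m-4t\ge s_m/2 .
\]
The vectors $\tilde X$ and $\tilde X'$ are the images, under one map, of the two
processes in Lemma~\ref{lem:tv}. Thus
\[
  \dtv(\tilde X,\tilde X')\le
  \exp\bigl(Cm^{(1+bd)/(1-a)}-c(K/2)^{\hat a}m^{\lambda\hat a/d}\bigr),
\]
with $C$ and $c$ independent of $K$. By \eqref{eq:gamma},
$\lambda\hat a/d\ge(1+bd)/(1-a)\ge1$. So the right-hand side is at most $e^{-m}$
once $c(K/2)^{\hat a}\ge C+1$.
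\end{proof}

\subsection{Proof of the bound on cumulants}\label{sec:cumulants}

Write $X_\pi=\prod_{i\in\pi}X_i$. The joint cumulant of $X$ is
\[
  \kappa(X)=\sum_{\Pi}(-1)^{|\Pi|-1}(|\Pi|-1)!\prod_{\pi\in\Pi}\E X_\pi ,
\]
where $\Pi$ runs over the set partitions of $[k]$. It is multilinear, and it
equals $\kappa^{(k)}(Y)$ when all coordinates equal $Y$. It vanishes when the
coordinates form two non-empty independent groups, so $\kappa(X')=0$.

The next proof uses the coupling argument behind Yoshihara's covariance
inequality \cite{Y76}. Its sum over partitions also appears in
\cite[Lemma 3.5]{ERS15}.

\begin{lemma}\label{lem:cum}
For all $k\ge2$, $\bz$ and $I$ we have
$|\kappa(X)|\le C^kk!^{\eta}\,\bz!\,\dtv(X,X')^{1/2}$.
\end{lemma}

\begin{proof}
Couple $X$ and $X'$ so that they differ with probability $\delta=\dtv(X,X')$.
Let $M_\pi=C^{|\pi|}|\pi|!^{\eta}\,\bz_\pi!$, with $C$ from Lemma~\ref{lem:mom}.
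Then $\|X_\pi\|_2\le M_\pi$ and
$\|X'_\pi\|_2=\|X_{\pi\cap I}\|_2\|X_{\pi\setminus I}\|_2\le M_\pi$. The
Cauchy--Schwarz inequality gives $|\E X_\pi-\E X'_\pi|\le2\sqrt\delta\,M_\pi$.
Replacing the factors in each product one at a time, we obtain
\[
  |\kappa(X)|=|\kappa(X)-\kappa(X')|
  \le2\sqrt\delta\sum_\Pi|\Pi|!\prod_{\pi\in\Pi}M_\pi
  \le2\sqrt\delta\,C^k\,\bz!\,k!^{\eta-1}\sum_\Pi|\Pi|!\prod_{\pi\in\Pi}|\pi|!.
\]
The last sum counts the ways to list the elements of $[k]$ in some order and cut
the list into non-empty consecutive pieces. It therefore equals $2^{k-1}k!$.
\end{proof}

Call $\bz$ \emph{$s$-connected} if the graph on $[k]$ that joins $i$ and $j$
when $\|z_i-z_j\|_\infty\le s$ is connected. For finite $n$, let $Z_n$ be the
set of $z\in\Z^d$ for which $Q_z$ meets $W_n$. Then
$n\le|Z_n|\le(n^{1/d}+2)^d\le3^dn$.

\begin{lemma}\label{lem:count}
For $s\ge1$, the sum of $\bz!$ over all $s$-connected $\bz\in Z_n^k$ is at most
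$nC^kk!\,s^{dk}$.
\end{lemma}

\begin{proof}
The $k!/\bz!$ rearrangements of a tuple $\bz$ together contribute $k!$. So it is
enough to count $s$-connected multisets of size $k$. Each has a spanning tree
whose edges have length at most $s$, and there are at most $4^k$ unlabelled
rooted trees on $k$ vertices (the Catalan bound). Given the tree, the root has
at most $3^dn$ positions. Every other vertex has at most $(3s)^d$ positions once
its parent is placed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\|f\|_\infty=1$. With $h(x)=f(xn^{-1/d})$ we have
$\mu_n^\xi(f)=\sum_{z\in Z_n}Y_z$. The case $k=1$ follows from
Lemma~\ref{lem:mom}, so let $k\ge2$. Let $m(\bz)$ be the least $m\in\N$ for
which $\bz$ is $s_m$-connected; it exists because $\lambda>0$. We claim that
\begin{equation}\label{eq:joint}
  |\kappa(Y_{z_1},\dots,Y_{z_k})|\le C^kk!^\eta\,\bz!\,e^{-m(\bz)/2}.
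\end{equation}
If $m(\bz)\le k$, take any $I$ and use $\dtv(X,X')\le1\le e^{k-m(\bz)}$. If
$m(\bz)>k$, let $I$ be a connected component of the graph at scale
$s_{m(\bz)-1}$; then Lemma~\ref{lem:dec} gives
$\dtv(X,X')\le Cke^{1-m(\bz)}$. In both cases Lemma~\ref{lem:cum} yields
\eqref{eq:joint}.

Now sum \eqref{eq:joint} over $\bz\in Z_n^k$, grouping the tuples by the value
of $m(\bz)$. Multilinearity and Lemma~\ref{lem:count} give
\[
  \bigl|\kappa^{(k)}\bigl(\mu_n^\xi(f)\bigr)\bigr|
  \le nC^kk!^{1+\eta}\sum_{m\ge1}m^{\lambda k}e^{-m/2}.
\]
The inequality $u^k\le k!\,e^u$ at $u=m/(4\lambda)$ gives
$m^{\lambda k}\le(4\lambda)^{\lambda k}k!^\lambda e^{m/4}$. So the last sum is
at most $C^kk!^\lambda$, and the theorem follows.
\end{proof}

\subsection{Proof of the deviation results}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Assume $\|f\|_\infty\le1$. By \eqref{eq:joint} with $k=2$, which holds for all
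$n\le\infty$ and all $h$, both $|\Cov(Y_z,Y_{z+w})|$ and $|\Cov(H_0,H_w)|$ are
at most $C\exp(-c\|w\|_\infty^{d/\lambda})$. This is summable in $w$. Take
$h(x)=f(xn^{-1/d})\mathbf 1_{W_n}(x)$. By dominated convergence it suffices to
show that, for each fixed $w$,
\begin{equation}\label{eq:fixedw}
  \frac1n\sum_{z}\Cov(Y_z,Y_{z+w})\longrightarrow
  \Cov(H_0,H_w)\int_{W_1}f(x)^2\dd x .
\end{equation}
Put $\bar h_z=\int_{Q_z}h$. Since translations are continuous in $L^1$ at the
function $f\mathbf 1_{W_1}$,
\begin{equation}\label{eq:transl}
  \frac1n\sum_z\int_{Q_z}|h-\bar h_z|\to0,\qquad
  \frac1n\sum_z\bar h_z\bar h_{z+w}\to\int_{W_1}f(x)^2\dd x .
\end{equation}
Write
\[
  Y_z-\bar h_zH_z=\sum_{x\in\cP\cap Q_z}\bigl(h(x)-\bar h_z\bigr)\xi(x,\cP)
  +\sum_{x\in\cP_n\cap Q_z}h(x)\bigl(\xi(x,\cP_n)-\xi(x,\cP)\bigr).
\]
By \eqref{eq:campbell}, the first sum has $L^1$ norm at most
$C\int_{Q_z}|h-\bar h_z|$. The second vanishes unless some
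$x\in\cP_n\cap Q_z$ has $R(x,\cP)\ge\dist(x,\partial W_n)$. By $\ST(b)$, this
event has probability at most
$C\int_{Q_z\cap W_n}\min\{1,\dist(x,\partial W_n)^{-1}\}\dd x$. The average of
either bound over $z\in Z_n$ tends to $0$.

Hence, for $z$ chosen uniformly from $Z_n$, the variable $Y_z-\bar h_zH_z$ tends
to $0$ in probability. Its fourth moment is bounded by Lemma~\ref{lem:mom}, so
$n^{-1}\sum_z\|Y_z-\bar h_zH_z\|_2^2\to0$. By the Cauchy--Schwarz inequality we
may therefore replace each $Y_z$ in \eqref{eq:fixedw} by $\bar h_zH_z$.
Stationarity and \eqref{eq:transl} finish the proof.
\end{proof}

As in \cite{F19}, we pass from cumulants to probabilities by the following
standard results. Parts (a) and (b) are Corollary~2.1 and the corollary to
Lemma~2.4 in \cite{SS91}; see also the survey \cite{DJS22}. Part (c) is
\cite[Theorem 1.1]{DE13}.

\begin{proposition}\label{prop:ss}
Let $T_n$ have mean $0$ and variance $1$. Suppose that
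$|\kappa^{(k)}(T_n)|\le k!^{1+\gamma}\Delta_n^{2-k}$ for all $k\ge3$, where
$\gamma\ge0$ and $\Delta_n>0$. Then:
\begin{enumerate}
\item[(a)] $\sup_s|\Prob(T_n\le s)-\Prob(N\le s)|
\le C_\gamma\Delta_n^{-1/(1+2\gamma)}$;
\item[(b)] $\Prob(|T_n|\ge s)\le
2\exp\bigl(-\frac14\min\{s^2/2^{1+\gamma},(s\Delta_n)^{1/(1+\gamma)}\}\bigr)$
for all $s\ge0$;
\item[(c)] if $a_n\to\infty$ and $a_n\Delta_n^{-1/(1+2\gamma)}\to0$, then
$T_n/a_n$ satisfies the large deviation principle with speed $a_n^2$ and rate
function $s^2/2$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
Constants may now depend on $f$ and $\xi$. By Proposition~\ref{prop:var}, only
finitely many $\sigma_n$ vanish, and $\sigma_n^2\ge cn$ for all other $n$. For
these $n$ and $k\ge3$, Theorem~\ref{thm:main} and the inequality $k\le3(k-2)$
give
\[
  |\kappa^{(k)}(S_n/\sigma_n)|\le C^kn^{1-k/2}k!^{1+\gamma}
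  \le k!^{1+\gamma}\bigl(\sqrt n/C^3\bigr)^{2-k}.
\]
Proposition~\ref{prop:ss} with $\Delta_n=\sqrt n/C^3$ proves (i)--(iii). In (i),
the finitely many remaining $n$ are absorbed in the constant.

For (iv), note that $\E S_n^{2q}$ is the sum of
$\prod_{\pi\in\Pi}\kappa^{(|\pi|)}(\mu_n^\xi(f))$ over the partitions $\Pi$ of
$[2q]$ without singletons. Such a partition has at most $q$ blocks, so
$\E S_n^{2q}\le C_qn^q$ by Theorem~\ref{thm:main}. If $q\varepsilon>1$, then
$\sum_n\E\bigl[(S_n/n^{(1+\varepsilon)/2})^{2q}\bigr]<\infty$. Hence
$S_n/n^{(1+\varepsilon)/2}\to0$ almost surely.
\end{proof}

\end{document}
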